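\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ai}{e^{t\partial_x^3}}
\allowdisplaybreaks

\begin{document}

\title{Optimal bounds for nearly linear dynamics in periodic KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High frequency solutions of KdV on the circle are compared with solutions of the Airy equation. For data in the unit ball of $L^2$ which are small in $H^{-\sigma}$, the order of the largest error up to time $T$ is determined for all $\sigma>0$ and $T\geq1$. For $\sigma=1/2$ the sharp constant in its growth is also found. After a correction of the frequencies, the approximation is shown to hold for all times, with an optimal gain of regularity, for data of any size in $H^s$, $s>-1$.
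\end{abstract}

\maketitle

\section{Introduction}

Dispersive waves on a circle do not decay, but their interactions can average out when the energy is carried by high harmonics. For the KdV equation
\begin{equation}\label{kdv}
u_t=u_{xxx}+uu_x,\qquad u(x,0)=\phi(x),\qquad x\in\R/2\pi\Z,
\end{equation}
this effect was quantified by Erdo\u{g}an, Tzirakis and Zharnitsky \cite{etz1,etz2}. The main theorem of \cite{etz2} states that if $\|\phi\|_2=1$ and $\|\phi\|_{H^{-1/2}}=\eps\ll1$, then
\begin{equation}\label{old}
\|u(t)-\Ai\phi\|_2\leq C_\delta\big(\eps^2+|t|\,\eps^{1-\delta}\big)
\end{equation}
for each small $\delta>0$. It is asked in \cite{etz1} whether integrability leads to more accurate results on longer time intervals.

This article has two aims. The first is to find the optimal form of \eqref{old}, for every negative Sobolev norm. The second is to describe the solution after the Airy approximation has broken down, for all times and all regularities above $H^{-1}$.

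Data and solutions are real valued and have zero mean. For $f=\sum_{k\neq0}f_ke^{ikx}$ we put $\|f\|_{H^s}^2=\sum|k|^{2s}|f_k|^2$ and $\|f\|_2=\|f\|_{H^0}$. The largest error of the Airy approximation is
$$
E_\sigma(\eps,T)=\sup\big\{\|u(t)-\Ai\phi\|_2:\ |t|\leq T,\ \|\phi\|_2\leq1,\ \|\phi\|_{H^{-\sigma}}\leq\eps\big\}.
$$

\begin{theo}\label{t1}
There is an absolute constant $C$ such that, if $\|\phi\|_2\leq1$ and $\|\phi\|_{H^{-1/2}}\leq\eps\leq1$, then for all $t$
$$
\|u(t)-\Ai\phi\|_2\leq\Big(C+\frac{|t|}{12}\Big)\eps^2 .
$$
The constant $1/12$ is the best possible. In fact, uniformly in $T\geq0$,
\begin{equation}\label{sine}
E_{1/2}(\eps,T)=2\sin\Big(\min\Big\{\frac{T\eps^2}{24},\frac\pi2\Big\}\Big)+O(\eps^2).
\end{equation}
\end{theo}

\begin{theo}\label{t2}
Let $\sigma>0$, $0<\eps\leq1$ and $T\geq1$. Then $E_\sigma(\eps,T)$ is bounded above and below, up to constants depending only on $\sigma$, by
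\begin{align*}
&\eps^{\min(2,\frac3{2\sigma})}+\min\big\{1,\ T\eps^{1/\sigma}\big\}&&\text{if }\sigma\geq1/3,\\
&\eps^2+\min\big\{1,\ T\eps^3,\ \eps\,(T\eps^2)^{\frac\sigma{1-2\sigma}}\big\}&&\text{if }\sigma<1/3.
\end{align*}
\end{theo}

Thus the error tends to zero with $\eps$ precisely when $T=o(\eps^{-1/\sigma})$. Its growth in time is due only to a shift of the frequencies. Given real numbers $\omega_k=-\omega_{-k}$, let
$$
W(t)f=\sum_{k\neq0}e^{-i\omega_kt}f_ke^{ikx},\qquad\text{and put}\qquad s_*=\min(3s+2,\,s+1).
$$

\begin{theo}\label{t3}
Let $s>-1$, $M>0$ and $\|\phi\|_{H^s}\leq M$. There are frequencies $\omega_k$, depending only on $\phi$, such that
\begin{equation}\label{all}
\sup_{t\in\R}\|u(t)-W(t)\phi\|_{H^r}\leq C_{s,r,M}\|\phi\|_{H^s}^2
\end{equation}
for $r\leq s_*$ if $s\neq-1/2$, and for $r<1/2$ if $s=-1/2$. If $s\geq-1/2$, they satisfy
\begin{equation}\label{freq}
\Big|\omega_k-k^3+\frac{|\phi_k|^2}{6k}\Big|\leq C_M\frac{\|\phi\|_{H^{-1/2}}^3}{|k|}.
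\end{equation}
For every other $r$, the left side of \eqref{all} is unbounded on the ball $\|\phi\|_{H^s}\leq M$, however the frequencies are chosen.
\end{theo}

The closest earlier results are those of Kappeler, Schaad and Topalov \cite{kst} and of Kappeler and Molnar \cite{km}. In \cite{kst} the left side of \eqref{all} is shown to be bounded on balls when $s\geq0$ is an integer and $r=s+1$. This rests on a smoothing property of the Birkhoff map, first found near the origin by Kuksin and Perelman \cite{kupe}. In \cite{km} the KdV frequencies are extended analytically to rough data and their asymptotics are found. Combining these two papers with \eqref{kvz} below and interpolating, one can already bound the error in Theorem~\ref{t1} by $C(\eps^{2/3}+|t|\eps^2)$. To reach the optimal error we need estimates below $L^2$, and the range $-1<s<0$ is the main new part of Theorem~\ref{t3}. For related results on the Benjamin--Ono equation see \cite{gkt}.

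Below $L^2$, smoothing estimates with bounds that grow in time are known for $s>-1/2$. Erdo\u{g}an and Tzirakis \cite{et} proved that $u(t)-\Ai\phi\in H^r$ for $r<\min(3s+1,s+1)$. Oh \cite{oh} obtained a gain of almost one derivative by using the explicit frequencies $k^3-|\phi_k|^2/(6k)$.\footnote{In \cite{etz2} the corresponding resonant term is printed with the opposite sign, which does not affect the estimates there.} Let $V(t)$ be the group with these frequencies. Theorem~\ref{t3} and the inequality $|e^{ix}-1|\leq|x|$ give the endpoints of both results: for $s>-1/2$,
\begin{align*}
\|u(t)-\Ai\phi\|_{H^{\min(3s+1,s+1)}}&\leq C_{s,M}\big(\|\phi\|_{H^s}^2+|t|\,\|\phi\|_{H^s}^3\big),\\
\|u(t)-V(t)\phi\|_{H^{s+1}}&\leq C_{s,M}\big(\|\phi\|_{H^s}^2+|t|\,\|\phi\|_{H^s}^4\big).
\end{align*}

We recall the well-posedness theory. Bourgain \cite{bo} constructed global solutions in $L^2$. Kappeler and Topalov \cite{kt} proved that the flow extends continuously to $H^{-1}$, and our solutions are given by this extension. It cannot be continued to any larger Sobolev space \cite{mol}. We also use the bound of Killip, Vi\c{s}an and Zhang \cite[Theorem 1.1]{kvz}:
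\begin{equation}\label{kvz}
\sup_t\|u(t)\|_{H^s}\leq C_s\|\phi\|_{H^s}\big(1+\|\phi\|_{H^s}^2\big),\qquad-1\leq s<1.
\end{equation}

The idea of the proof is the following. Let
$$
B(f,g)_k=\sum_{j+l=k}\frac{f_jg_l}{jl}\quad(k\neq0),\qquad B(f,g)_0=0,\qquad B(f)=B(f,f).
$$
Differentiation by parts, as in \cite{bit,etz2}, shows that $u-\frac16B(u)$ evolves linearly up to errors which accumulate in time. We compare the same expression, at a fixed time, with a sequence $Z_n$ which rotates exactly. The modulus of $Z_n$ is half the length of the $n$th gap of Hill's operator, and its argument is the $n$th angle variable. The comparison comes from computing one Fourier coefficient of an eigenfunction in two ways: from the Fourier coefficients of $u$, and from the angle variables. In the second computation the first order errors have zero mean in $x$. This cancellation makes the final error cubic.

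\section{Normal form reduction using the spectrum of Hill's operator}

In this section we collect the exact identities. The function $q=-u/6$ solves $q_t=q_{xxx}-6qq_x$. The periodic and antiperiodic eigenvalues of $L=-\partial_x^2+q$,
$$
\lambda_0<\lambda_1^-\leq\lambda_1^+<\lambda_2^-\leq\lambda_2^+<\cdots,
$$
do not depend on $t$. Eigenfunctions for $\lambda_n^\pm$ satisfy $f(x+2\pi)=(-1)^nf(x)$, and $\lambda_n^\pm=n^2/4$ when $q=0$. The eigenvalues extend continuously to $q\in H^{-1}$, where they obey the same inequalities, see \cite{kmt,kor} and \cite[Section 2]{km}.

Let $G_n=[\lambda_n^-,\lambda_n^+]$, with length $\gamma_n$ and midpoint $\tau_n$. We call $q$ a finite gap potential if $S=\{n:\gamma_n>0\}$ is finite. Such potentials are smooth, and they are dense in every $H^s$, see \cite{kp}. In this section $q$ is a finite gap potential, and sums and products over gaps run over $S$.

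Let $r_m(\lambda)=\sqrt{(\lambda-\lambda_m^-)(\lambda-\lambda_m^+)}$ be the branch which is analytic off $G_m$ and asymptotic to $\lambda$. A function on $G_m$ is also regarded as an even periodic function of $\theta$, through
$$
\lambda=\tau_m-\tfrac12\gamma_m\cos\theta,
$$
and its \emph{mean} is its mean in $\theta$. We use three classical facts, see \cite{dmn}, \cite[Chapter 1]{gh} and \cite{ma}. The angular form of (a) can be found in \cite{bdgl}.

\smallskip
\noindent(a) For $m\in S$, the $m$th Dirichlet eigenvalue of $q(x+\cdot,t)$ on $[0,2\pi]$ is $\mu_m=\tau_m-\frac12\gamma_m\cos\theta_m$, where $\theta_m(x,t)$ is smooth and $\theta_m(x+2\pi,t)=\theta_m(x,t)+2\pi m$. One has the trace formula $q=\lambda_0+2\sum_m(\tau_m-\mu_m)$ and Dubrovin's equations
$$
\partial_x\theta_m=2\sqrt{\mu_m-\lambda_0}\prod_{j\neq m}\frac{r_j(\mu_m)}{\mu_m-\mu_j},\qquad
\partial_t\theta_m=-2(q+2\mu_m)\,\partial_x\theta_m .
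$$

\noindent(b) For $n\in S$, the square of the eigenfunction for $\lambda_n^-$ is a constant multiple of $\prod_m(\mu_m-\lambda_n^-)$. Since its zeros are simple and $\partial_x\theta_n>0$, this eigenfunction can be taken to be
\begin{equation}\label{eigf}
f=e^{\alpha}\sin\frac{\theta_n}2,\qquad\alpha=\frac12\sum_{m\neq n}\log\frac{\mu_m-\lambda_n^-}{\tau_m-\lambda_n^-}.
\end{equation}

\noindent(c) The quasimomentum $p(\lambda)$ is analytic in the upper half plane and continuous up to $\R$. It is imaginary on $(-\infty,\lambda_0]$ and real on the spectral bands. On $G_m$ it equals $m/2+ih_m$, where $h_m$ is real and vanishes at the endpoints. For some $\xi_m\in G_m$,
$$
p'(\lambda)=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_m\frac{\lambda-\xi_m}{r_m(\lambda)}.
$$
Since $q$ has zero mean, $p(\lambda)=\sqrt\lambda+O(|\lambda|^{-3/2})$ at infinity.

\medskip
\noindent\emph{The rotating variables.} We recall the construction of the angle variables, cf.\ \cite{dmn,kp}. Fix $n\in S$. For a real polynomial $P$ of degree less than $|S|$, let
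$$
\Omega(\lambda)=\frac{P(\lambda)}{\sqrt{\lambda-\lambda_0}\,\prod_jr_j(\lambda)},\qquad\chi_{nm}=r_m\Omega\quad\text{on }G_m .
$$
If $\chi_{nm}$ has mean zero, then $P$ has a zero in $G_m$. Hence the $|S|$ means all vanish only when $P=0$. There is therefore a unique $P$ for which $\chi_{nn}$ has mean $1$ and the other $\chi_{nm}$ have mean $0$. It has the form $P=c\prod_{m\neq n}(\lambda-\zeta_m)$ with $\zeta_m\in G_m$. Define
\begin{equation}\label{abel}
\Theta_n(x,t)=\sum_m\int_0^{\theta_m(x,t)}\chi_{nm}\,d\theta .
\end{equation}
By the residue theorem,
$$
\sum_m\frac{P(\mu_m)}{\prod_{j\neq m}(\mu_m-\mu_j)}=c,\qquad
\sum_m\frac{\mu_mP(\mu_m)}{\prod_{j\neq m}(\mu_m-\mu_j)}=c\Big(\sum_m\mu_m-\sum_{m\neq n}\zeta_m\Big).
$$
The first identity and (a) give $\partial_x\Theta_n=2c$. As $\Theta_n$ increases by $2\pi n$ over a period, $c=n/2$. Both identities and the trace formula then give
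\begin{equation}\label{lin}
\partial_x\Theta_n=n,\qquad\partial_t\Theta_n=-\omega_n,\qquad\omega_n:=4n\Big(\frac{\lambda_0}2+\sum_m\tau_m-\sum_{m\neq n}\zeta_m\Big).
\end{equation}
Put $Z_n=\frac12\gamma_ne^{i\Theta_n(0,t)}$. For positive $n\notin S$ put $Z_n=0$ and $\omega_n=n^3$. With $Z_{-n}=\overline{Z_n}$, $\omega_{-n}=-\omega_n$ and $Z=\sum Z_ne^{inx}$, we obtain
\begin{equation}\label{rot}
Z(t)=W(t)Z(0).
\end{equation}

The following formula is due to Kappeler and Molnar \cite{km}: for $n\in S$,
\begin{equation}\label{kmf}
\omega_n=n^3-\frac{12}\pi\sum_mm\int_0^\pi h_m^2\,\chi_{nm}\,d\theta .
\end{equation}
We verify it in our normalization. By \eqref{lin} and (c), $p^3\Omega=\frac n2+\frac{\omega_n}{8\lambda}+O(|\lambda|^{-2})$ at infinity, and $p^3\Omega$ is real on $\R\setminus\bigcup G_m$. On the upper side of $G_m$ we have $\Omega\,d\lambda=-i\chi_{nm}\,d\theta$, $0<\theta<\pi$. Apply Cauchy's theorem on a large half disc and take imaginary parts. This gives
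$$
\frac\pi8\,\omega_n=\sum_m\int_0^\pi\Big(\frac{m^3}8-\frac32mh_m^2\Big)\chi_{nm}\,d\theta,
$$
which is \eqref{kmf}.

\medskip
\noindent\emph{Reduction to two Fourier modes.} Next we use the Lyapunov--Schmidt reduction, as in \cite{kmi,dm}. Fix $n\geq1$, and write $f=\sum_{j\in\Z}f_je^{i(j-n/2)x}$ and $\lambda=n^2/4+z$, with $z$ real and $|z|\leq n/4$. The equation $Lf=\lambda f$ becomes
\begin{equation}\label{four}
\big(z-j(j-n)\big)f_j=\sum_lq_{j-l}f_l .
\end{equation}
Let $J=\Z\setminus\{0,n\}$ and $d_j=|j(j-n)|$, so that $d_j\geq n/2$ on $J$. On $\ell^2(J)$ define
$$
K_{jl}=\frac{q_{j-l}}{\sqrt{d_jd_l}},\qquad v^0_j=\frac{q_j}{\sqrt{d_j}},\qquad v^n_j=\frac{q_{j-n}}{\sqrt{d_j}},\qquad D(z)=\operatorname{diag}\frac{d_j}{z-j(j-n)}.
$$
Then $\|D\|\leq2$ and $\|D'\|\leq8/n$. Suppose that $\|K\|\leq1/4$, and let $Y(z)=\sum_{i\geq0}(DK)^iD$. This operator is self-adjoint. The equations \eqref{four} with $j\in J$ are equivalent to
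$$
(\sqrt{d_j}f_j)_{j\in J}=Y(f_0v^0+f_nv^n).
$$
The antiunitary map $(y_j)\mapsto(\overline{y_{n-j}})$ commutes with $K$ and $D$ and exchanges $v^0$ and $v^n$. So we may set
$$
a_n(z)=\la Yv^0,v^0\ra=\la Yv^n,v^n\ra\in\R,\qquad b_n(z)=q_n+\la Yv^0,v^n\ra,
$$
where the inner product is linear in the first entry. The two remaining equations are
\begin{equation}\label{two}
(z-a_n(z))f_n=b_n(z)f_0,\qquad(z-a_n(z))f_0=\overline{b_n(z)}f_n .
\end{equation}
Thus $\lambda$ is an eigenvalue of parity $(-1)^n$ if and only if $z=a_n(z)\pm|b_n(z)|$. Finally, $\la D(0)v^0,v^n\ra=B(q)_n$, and so
\begin{equation}\label{rem}
b_n(z)-q_n-B(q)_n=\la(D(z)-D(0))v^0,v^n\ra+\sum_{i\geq1}\la(DK)^iDv^0,v^n\ra .
\end{equation}

\section{Proofs}

\noindent\emph{Notation:} The constants implicit in $\les$, $\approx$ and $O(\cdot)$ may depend on $M$ and on the Sobolev indices, but never on the set $S$. We write $\la m\ra=1+|m|$ and $\nu=\min(s+1,\frac12)$, so that $s_*=s+2\nu$.

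Up to its mean, $B(f,g)$ equals $-\partial_x^{-1}f\,\partial_x^{-1}g$. The product rule in Sobolev spaces therefore gives
\begin{equation}\label{bil}
\|B(f,g)\|_{H^r}\les\|f\|_{H^s}\|g\|_{H^s}\quad\text{for}\quad
\begin{cases}
r\leq2s+\frac32,&-1<s<-\frac12,\\
r<\frac12,&s=-\frac12,\\
r\leq s+1,&s>-\frac12.
\end{cases}
\end{equation}
This includes all pairs $(s,r)$ allowed in \eqref{all}.

\begin{prop}\label{prop}
Let $s>-1$, and let $q$ be a finite gap potential with $A:=\|q\|_{H^s}\leq M$. Then, for $n\geq1$,
\begin{align}
\|Z-q-B(q)\|_{H^{s_*}}&\les A^3,\label{p1}\\
|\omega_n-n^3|&\les n^{1-2\nu},\label{p2}\\
\big|\omega_n-n^3+6|q_n|^2/n\big|&\les A^3/n\qquad\text{if }s=-1/2.\label{p3}
\end{align}
\end{prop}

We first derive the theorems from Proposition~\ref{prop}. The lower bounds in Theorems~\ref{t2} and~\ref{t3} are proved in Section~\ref{sec:ex}.

\begin{proof}[Proof of \eqref{all} and \eqref{freq}]
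Let $q(0)=-\phi/6$ be a finite gap potential, and assume that
\begin{equation}\label{ap}
\sup_t\|u(t)\|_{H^s}\les\|\phi\|_{H^s}.
\end{equation}
Note that $-6(q+B(q))=u-\frac16B(u)$. Using \eqref{rot}, and \eqref{p1} at times $0$ and $t$, we obtain
\begin{equation}\label{nf}
\Big\|u(t)-W(t)\phi-\frac16\big(B(u(t))-W(t)B(\phi)\big)\Big\|_{H^{s_*}}\les\|\phi\|_{H^s}^3 .
\end{equation}
Now \eqref{all} follows from \eqref{bil}, and \eqref{freq} is \eqref{p3}. The assumption \eqref{ap} holds for $s<1$ by \eqref{kvz}. It holds for all $s$ by induction, since \eqref{all} for an index $s\geq0$ implies \eqref{ap} for all indices in $[s,s+1]$.

For general $\phi$, choose finite gap data within distance $1/j$ in $H^j$ of the $j$th partial Fourier sum of $\phi$. They converge to $\phi$ in every $H^s$ containing $\phi$. By \eqref{p2}, each $\omega_k$ converges along a common subsequence, and we use the limits to define $W(t)$. The solutions converge in $H^{-1}$ at each time, so the Fourier coefficients of $u(t)$ and $B(u(t))$ converge. Hence \eqref{freq} passes to the limit, and so do \eqref{ap}, \eqref{nf} and \eqref{all}, by Fatou's lemma.
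\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
By \eqref{all} and \eqref{freq} with $s=-1/2$,
$$
\|u(t)-V(t)\phi\|_2\les\eps^2+|t|\,\eps^3\|\phi\|_{H^{-1}}\leq\eps^2+|t|\,\eps^4 .
$$
This is $O(\eps^2)$ for $|t|\leq T\leq12\pi\eps^{-2}$. Since $|\phi_k|=|\phi_{-k}|$, we have $|\phi_k|^2/|k|\leq\eps^2/2$. For these times, therefore,
$$
\|V(t)\phi-\Ai\phi\|_2\leq2\sin(T\eps^2/24).
$$
For $\phi=\sqrt2\cos Nx$ with $N=\lceil\eps^{-2}\rceil$, and $t=T$, the left side equals $2\sin\frac T{24N}=2\sin\frac{T\eps^2}{24}+O(\eps^2)$. This proves \eqref{sine} for $T\leq12\pi\eps^{-2}$. For larger $T$ it follows because $E_{1/2}$ is nondecreasing in $T$ and is at most $2$, by conservation of the $L^2$ norm. The other assertions follow from \eqref{sine}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t2}]
Let $\|\phi\|_2\leq1$. We use \eqref{nf} with $s=-2/3$, and \eqref{bil} and \eqref{ap} with $s=-3/4$. Since $\|\phi\|_{H^{-2/3}}\leq\|\phi\|_{H^{-3/4}}^{8/9}$, we get
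\begin{equation}\label{l2}
\sup_t\|u(t)-W(t)\phi\|_2\les\|\phi\|_{H^{-3/4}}^2+\|\phi\|_{H^{-2/3}}^3\les\|\phi\|_{H^{-3/4}}^2 .
\end{equation}
By interpolation, $\|\phi\|_{H^{-r}}\leq\eps^{\min(1,r/\sigma)}$ for $r>0$. So \eqref{l2} is $O(\eps^{\min(2,\frac3{2\sigma})})$. By \eqref{freq}, for $|t|\leq T$,
$$
\|W(t)\phi-\Ai\phi\|_2\les\min\big\{1,\,T\|\phi\|_{H^{-1/3}}^3\big\}\leq\min\big\{1,\,T\eps^{\min(3,1/\sigma)}\big\}.
$$
If $\sigma<1/3$, let $\vartheta=\sigma/(1-2\sigma)$. Then $\sigma<\vartheta<1$ and $\vartheta=\sigma(1+2\vartheta)$. Using $|e^{ix}-1|\leq2|x|^\vartheta$ and \eqref{freq}, we have
$$
|e^{-i\omega_kt}-e^{-ik^3t}|\,|\phi_k|\les T^\vartheta\big(|k|^{-\sigma}|\phi_k|\big)^{1+2\vartheta}+(T\eps^2)^\vartheta|k|^{-\sigma}|\phi_k| .
$$
The $\ell^2$ norm of the right side is $O(\eps(T\eps^2)^\vartheta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
\emph{Step 1: the size of $K$.} Define
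$$
\rho_n^2=\rho_n(q)^2=\frac1{n^2}\sum_{0<m\leq4n}\big(m^{-1/2}+\la m-n\ra^{-1/2}\big)|q_m|^2+\frac1{\sqrt n}\sum_{m>4n}\frac{|q_m|^2}{m^2}.
$$
For every real $q$ of zero mean we claim, with absolute constants, that
\begin{equation}\label{K}
\|K\|+\frac{\|v^0\|+\|v^n\|}{\sqrt n}+\frac{|q_n|}n\les\rho_n\les\|q\|_{H^{-1}}.
\end{equation}
Indeed, $\frac1{d_l}\leq\frac1n\big(\frac1{|l|}+\frac1{|l-n|}\big)$ and $\sum_l\la l\ra^{-1}\la l+m\ra^{-1}\les\la m\ra^{-1/2}$. Hence, for $m>0$,
$$
\sum_{l,\,l+m\in J}\frac1{d_ld_{l+m}}\les\frac{m^{-1/2}+\la m-n\ra^{-1/2}}{n^2},\qquad\sum_{l\in J}\frac1{d_l}\les\frac1{\sqrt n}.
$$
If $m>4n$, one of $d_l,d_{l+m}$ is at least $m^2/8$, so the first sum is $O(n^{-1/2}m^{-2})$. This bounds the Hilbert--Schmidt norm of $K$. The weights $1/(nd_{\pm m})$ obey the same bounds as the first sum, which takes care of $\|v^0\|=\|v^n\|$. The rest of \eqref{K} is immediate.

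For $-1<s\leq0$, the definition of $\rho_n$ gives
\begin{equation}\label{rho}
\rho_n^2\les n^{-2s-2}e_n+\frac{A^2}{n^2},\qquad e_n=\frac{A^2}{\sqrt n}+\sum_{m>0}\frac{m^{2s}|q_m|^2}{\la m-n\ra^{1/2}}.
\end{equation}
Here we used $m^{-2s}\les n^{-2s}$ and $m^{-2s-1/2}\les1+n^{-2s-1/2}$ for $m\leq4n$. By Young's inequality, $\|e\|_{\ell^3}\les A^2$. In particular, $\rho_n\les A/n$ for $s\geq0$, and $\rho_n\les An^{-\nu}$ for all $s>-1$.

Call $n$ \emph{good} if $\rho_n\leq c_0$, where $c_0$ is a small absolute constant. If $n$ is not good, then $n\les1$ and $A\gtrsim1$. The ball $\|q\|_{H^s}\leq M$ is compact in $H^{-1}$, so for such $n$
\begin{equation}\label{bad}
\gamma_n+|q_n|+|B(q)_n|\les1\les A^3 .
\end{equation}

\emph{Step 2: the modulus of $b_n$.} Let $n$ be good. By \eqref{K} and the formula $Y'=(1-DK)^{-1}D'(1-KD)^{-1}$, we have
\begin{equation}\label{ab}
|a_n|\les n\rho_n^2,\qquad|b_n|\les n\rho_n,\qquad|a_n'|+|b_n'|\les\rho_n^2 .
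\end{equation}
Thus $z\mapsto a_n(z)\pm|b_n(z)|$ are contractions from $[-n/4,n/4]$ into $[-n/8,n/8]$. Their fixed points $z^-\leq z^+$ give all eigenvalues of parity $(-1)^n$ with $|z|\leq n/4$. The same applies to each potential $cq$, $0\leq c\leq1$. So no such eigenvalue meets the region $n/8<|z|\leq n/4$ as $c$ varies, and by continuity $\lambda_n^\pm=n^2/4+z^\pm$.

Write $b_n^*=b_n(z^-)$. Subtracting the two fixed point equations and using \eqref{ab}, we find
\begin{equation}\label{mod}
2|b_n^*|=\gamma_n\big(1+O(\rho_n^2)\big),\qquad\gamma_n\approx|b_n^*|.
\end{equation}
Let $R_n=b_n^*-q_n-B(q)_n$. We claim that
\begin{equation}\label{R}
\sum_{n\text{ good}}n^{2s_*}|R_n|^2\les A^6 .
\end{equation}
Since $\|D(z^-)-D(0)\|\les|z^-|/n\les\rho_n$, formula \eqref{rem} gives $|R_n|\les n\rho_n^3$. For $s\leq0$ this is $\les n^{-3s-2}e_n^{3/2}+A^3n^{-2}$ by \eqref{rho}, and \eqref{R} follows.

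For $s>0$, fix $z=z^-$. A term of \eqref{rem} of degree $d$ in $q$ is a sum over $d$ frequencies which add up to $n$. It therefore vanishes when $q$ is replaced by its part $q^{\rm lo}$ with frequencies $|m|<n/d$. We have $\rho_n(q^{\rm lo})\leq\rho_n(q)$, and $\rho_n(q-q^{\rm lo})\les(d/n)^{s+1}A$ by \eqref{K}. Replacing the factors one at a time, we obtain
$$
|R_n|\les n^{-s}A\Big(\rho_n^2+\sum_{d\geq3}d^{s+2}(C\rho_n)^{d-1}\Big)\les A^3n^{-s-2},
$$
where $C$ is absolute. This proves \eqref{R}.

\emph{Step 3: the geometry of the gaps.} Let $g_m=\gamma_m/m$. From \eqref{bad}, \eqref{mod}, \eqref{R} and \eqref{bil},
\begin{equation}\label{gap}
\sum_mm^{2\nu}g_m^2\leq\sum_mm^{2s}\gamma_m^2\les A^2 .
\end{equation}
We measure first and second order errors by
$$
\delta_n=\sum_m\frac{g_m}{\la n-m\ra},\qquad\kappa_n=\delta_n^2+\sum_m\frac{g_m\delta_m}{\la n-m\ra}.
$$
Note that $g_n\leq\delta_n$. We have
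\begin{equation}\label{dk}
\delta_n\les An^{-\nu},\qquad\kappa_n\les A^2n^{-2\nu}.
\end{equation}
The first bound follows from Cauchy--Schwarz, applied separately to $m<n/2$ and $m\geq n/2$. In the sum defining $\kappa_n$, the terms with $m\geq n/2$ contribute $O(An^{-\nu}\delta_n)$. The others contribute $O(n^{-1}\sum g_m\delta_m)$. By the inequalities of Young and H\"older, $\sum g_m\delta_m\les\|g\|_{\ell^r}^2\les A^2$ for $r<2$ close to $2$. As $2\nu\leq1$, this proves \eqref{dk}.

The band between $G_{m-1}$ and $G_m$, where $G_0=\{\lambda_0\}$, has length $\gtrsim m$. This follows from $|z^\pm|\leq n/8$ for large $m$, and from compactness for the remaining $m$. Adding these lengths gives
\begin{equation}\label{sep}
\operatorname{dist}(G_j,G_m)\gtrsim|m^2-j^2|,\qquad j,m\geq0 .
\end{equation}
Fix $m\in S$. Let $\Pi$ be a product of factors $(\lambda-y_j)/r_j(\lambda)$, with $y_j\in G_j$, over some set of indices $j\neq m$. By \eqref{sep} and the mean value theorem, on $G_m$,
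$$
|\partial_\lambda^i\log\Pi|\les\sum_{j\neq m}\frac{\gamma_j}{|m^2-j^2|^{i+1}}\les m^{-i}\delta_m,\qquad i=0,1,2.
$$
In particular $\Pi\approx1$. Let $F$ be a nonzero constant multiple of $(\lambda-\lambda_0)^{-1/2}\Pi$, possibly divided by one factor $r_n$ with $n\neq m$. Then, on $G_m$,
\begin{equation}\label{slow}
\big|\partial_\lambda^i\log|F|\big|\les m^{-i}\quad(i=1,2),\qquad F=F(\tau_m)e^{O(g_m)}.
\end{equation}
Suppose that $(\lambda-y)F$ has mean zero. Then $y-\tau_m$ is $-\gamma_m/2$ times the ratio of the means of $F\cos\theta$ and $F$. Hence
\begin{equation}\label{cos}
|y-\tau_m|\les\gamma_mg_m,\qquad(\lambda-y)F=-\tfrac12\gamma_mF(\tau_m)\big(\cos\theta+O(g_m)\big).
\end{equation}
We apply \eqref{slow} to $\chi_{nn}$, which has mean $1$, and \eqref{cos} to $\chi_{nm}$, with $y=\zeta_m$. For all distinct $n,m\in S$ this gives
\begin{equation}\label{chi}
\chi_{nn}=e^{O(g_n)},\qquad\chi_{nm}=c_{nm}\big(\cos\theta+O(g_m)\big),
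\end{equation}
with constants $|c_{nm}|\les\dfrac{n\gamma_m}{m|n^2-m^2|}\leq\dfrac{g_m}{|n-m|}$.

\emph{Step 4: the argument of $b_n$.} Let $n\in S$, and suppress $t$. Write \eqref{abel} as $\Theta_n=\eta(\theta_n)+\beta$, where $\eta(\theta)=\int_0^\theta\chi_{nn}$. The function $\eta$ is odd and increasing, and $\eta(\theta)-\theta$ is $2\pi$-periodic. The primitives of the other $\chi_{nm}$ are periodic. So \eqref{chi} gives
$$
\eta(\theta)=\theta+O(g_n),\qquad\beta=\sum_{m\neq n}c_{nm}\big(\sin\theta_m+O(g_m)\big)=O(\delta_n).
$$
Since $n\in S$ was arbitrary, $\theta_m=\Theta_m+O(\delta_m)$ for every $m\in S$. We insert this in $\beta$. We also insert it in the function $\alpha$ of \eqref{eigf}, after expanding each logarithm to first order about $\mu_m=\tau_m$ with the help of \eqref{sep}. The result is
\begin{equation}\label{albe}
\alpha=\sum_{m\neq n}c_{nm}'\cos\Theta_m+O(\kappa_n),\qquad\beta=\sum_{m\neq n}c_{nm}\sin\Theta_m+O(\kappa_n),
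\end{equation}
where $|c'_{nm}|\les g_m/|n-m|$. Also $\alpha=O(\delta_n)$.

Let $\Phi(\Theta)=\sin\big(\frac12\eta^{-1}(\Theta)\big)$. This function is odd, satisfies $\Phi(\Theta+2\pi)=-\Phi(\Theta)$, and differs from $\sin(\Theta/2)$ by $O(g_n)$ in $C^1$. The eigenfunction \eqref{eigf} is therefore
$$
f=e^\alpha\Phi(\Theta_n-\beta)=\Phi(\Theta_n)+\alpha\sin\frac{\Theta_n}2-\frac\beta2\cos\frac{\Theta_n}2+O(\delta_n^2).
$$
Multiply by $e^{-i\Theta_n/2}$ and average over $0\leq x\leq2\pi$, recalling that $\Theta_m=\Theta_m(0)+mx$. Since $\Phi$ is odd, the first term gives $-ic$, where $c=\frac12+O(g_n)$ is real. The functions which now multiply $\alpha$ and $\beta$ contain only the harmonics $0$ and $-n$. The sums in \eqref{albe} contain only harmonics $\pm m$ with $m\neq0,n$, so they contribute nothing. Thus
$$
e^{-i\Theta_n(0)/2}f_n=-ic+O(\kappa_n).
$$

Now let $n$ be good. Since $f$ is real, $f_0=\overline{f_n}$. This number is not zero, because $f_0$ and $f_n$ determine $f$. We conclude that
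$$
f_n/\overline{f_n}=-e^{i\Theta_n(0)}+O(\kappa_n).
$$
For small $\kappa_n$ this follows from the previous formula, as $g_n^2\leq\kappa_n$; otherwise it is trivial. On the other hand, \eqref{two} at $z=z^-$ reads $b_n^*=-|b_n^*|f_n/\overline{f_n}$. With \eqref{mod} and \eqref{dk} we obtain
\begin{equation}\label{bZ}
|b_n^*-Z_n|\les(\rho_n^2+\kappa_n)\gamma_n\les A^2n^{-2\nu}\gamma_n .
\end{equation}
This also holds for good $n\notin S$, where $b_n^*=Z_n=0$. Since $s_*=s+2\nu$, the estimates \eqref{bZ}, \eqref{gap}, \eqref{R} and \eqref{bad} prove \eqref{p1}.

\emph{Step 5: the frequencies.} By (c), on $G_m$,
$$
\frac{dh_m}{d\theta}=-(\lambda-\xi_m)F_m,\qquad F_m=\frac1{2\sqrt{\lambda-\lambda_0}}\prod_{j\neq m}\frac{\lambda-\xi_j}{r_j(\lambda)}=O(1/m).
$$
This derivative has mean zero, since $h_m$ vanishes at $\theta=0,\pi$. By \eqref{cos}, $|\xi_m-\tau_m|\les\gamma_mg_m$ and
$$
h_m=\tfrac12\gamma_mF_m(\tau_m)\big(\sin\theta+O(g_m)\big),\qquad0\leq\theta\leq\pi.
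$$
We have $\int_0^\pi\sin^2\theta\cos\theta\,d\theta=0$. So, by \eqref{chi}, a term of \eqref{kmf} with $m\neq n$ is $O(mg_m^4/|n-m|)$.

For $m=n$ we expand one order further. By \eqref{slow}, Taylor's formula and the normalization of the mean,
$$
\chi_{nn}=1+c_1\cos\theta+O(g_n^2),\qquad c_1=O(g_n).
$$
Since $|\xi_j-\zeta_j|\les\gamma_jg_j$ for $j\neq n$, we also have
$$
nF_n=\chi_{nn}\prod_{j\neq n}\frac{\lambda-\xi_j}{\lambda-\zeta_j}=1+c_1\cos\theta+O(\kappa_n).
$$
Multiply this by $(\xi_n-\lambda)/n=\frac12g_n(\cos\theta+c_2)$, where $c_2=O(g_n)$. The constant term $c_2+c_1/2$ must be $O(\kappa_n)$, because the product has mean zero. Therefore
$$
\frac{dh_n}{d\theta}=\frac{g_n}2\Big(\cos\theta+\frac{c_1}2\cos2\theta+O(\kappa_n)\Big),
$$
and so $h_n^2\chi_{nn}=\frac14g_n^2\big((1+2c_1\cos\theta)\sin^2\theta+O(\kappa_n)\big)$. As $\frac32ng_n^2=6|Z_n|^2/n$, formula \eqref{kmf} yields
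\begin{equation}\label{om}
\Big|\omega_n-n^3+\frac{6|Z_n|^2}n\Big|\les ng_n^2\kappa_n+\sum_m\frac{mg_m^4}{\la n-m\ra}.
\end{equation}
This is trivially true for $n\notin S$ as well.

Using $m\leq n+|n-m|$ in \eqref{om}, we get $|\omega_n-n^3|\les1+n\kappa_n$, which gives \eqref{p2}. Finally, let $s=-1/2$. Since $n\leq m\la n-m\ra$, the right side of \eqref{om} is $O(A^4/n)$ by \eqref{gap} and \eqref{dk}. In $B(q)_n$ one of the two frequencies has modulus at least $n/2$, so $|B(q)_n|\les A^2n^{-1/2}$ by Cauchy--Schwarz. Then \eqref{p1} gives $|Z_n-q_n|\les A^2n^{-1/2}$, while $|Z_n|+|q_n|\les An^{1/2}$. Hence $|Z_n|^2=|q_n|^2+O(A^3)$, and \eqref{p3} follows.
\end{proof}

\section{Examples demonstrating optimality of the bounds}\label{sec:ex}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{t2}]
Let $N\geq1$ be an integer and $a=c\min(1,\eps N^\sigma)$, with $c$ a small constant. Both data below are admissible in the definition of $E_\sigma=E_\sigma(\eps,T)$.

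First let $\phi_k=aN^{-1/2}$ for $N\leq|k|<2N$, and $\phi_k=0$ otherwise. Let $Q$ be the projection onto $|k|\geq2N$. Then $Q\phi=0$. The coefficients $B(\phi)_k$, $2N\leq k<4N$, have sum at least $a^2/(4N)$, so $\|QB(\phi)\|_2\gtrsim a^2N^{-3/2}$.

By \eqref{freq}, $|\omega_k-k^3|\les a^2$. With \eqref{l2} this gives $\|u(t)-\Ai\phi\|_{H^{-3/4}}\les a^2N^{-3/4}$ for $|t|\leq1$. Now use \eqref{nf} with $s=-2/3$ and \eqref{bil} with $s=-3/4$. For $|t|\leq1$ we obtain, in $L^2$,
$$
e^{-t\partial_x^3}Qu(t)=\frac16Qe^{-t\partial_x^3}B(\Ai\phi)-\frac16QB(\phi)+O(a^3N^{-3/2}).
$$
The first term on the right depends on time through the factors $e^{3ijl(j+l)t}$, where $jl(j+l)$ is even and nonzero. Its average over $|t|\leq\pi/6$ is zero. Hence $E_\sigma\gtrsim a^2N^{-3/2}$. The choices $N=1$ and $N=\lceil\eps^{-1/\sigma}\rceil$ give
\begin{equation}\label{static}
E_\sigma\gtrsim\eps^{\min(2,\frac3{2\sigma})}.
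\end{equation}

Next let $\phi=2a\cos Nx$. By \eqref{freq}, $N^3-\omega_N\approx a^2/N$. By \eqref{l2} and \eqref{static}, $\|u(t)-W(t)\phi\|_2\les E_\sigma$. Therefore
$$
E_\sigma\gtrsim\sup_{|t|\leq T}\|W(t)\phi-\Ai\phi\|_2\gtrsim a\min\{1,\,Ta^2/N\}.
$$
The choice $N=\lceil\eps^{-1/\sigma}\rceil$ gives $E_\sigma\gtrsim\min\{1,T\eps^{1/\sigma}\}$. This suffices if $\sigma\geq1/3$ or $T\geq\eps^{-1/\sigma}$. Let $\sigma<1/3$. If $T\leq\eps^{-2}$, then $N=1$ gives $E_\sigma\gtrsim T\eps^3$. If $\eps^{-2}\leq T\leq\eps^{-1/\sigma}$, take $N=\lceil(T\eps^2)^{1/(1-2\sigma)}\rceil$. Then $a\approx\eps N^\sigma$ and $Ta^2/N\approx1$, so $E_\sigma\gtrsim\eps(T\eps^2)^{\sigma/(1-2\sigma)}$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{t3}]
We show that modes which are absent or negligible at $t=0$ become too large. No choice of frequencies can account for such modes. Below, $W(t)$ is the group constructed above, $a>0$ is small and fixed, and $N\to\infty$.

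Let $s\geq-1/2$, and let $\phi$ be a trigonometric polynomial with $\|\phi\|_{H^s}\les a$. Let $Q$ project onto a symmetric set of modes on which $\phi_k=0$. By \eqref{all} and \eqref{bil},
$$
\|B(u(t))-B(W(t)\phi)\|_{H^{s+1}}\les a^3 .
$$
When $s=-1/2$, we use here \eqref{all} with $r=0$ and the rule $H^1\cdot H^{1/2}\subset H^{1/2}$. By \eqref{freq}, $\omega_{j+l}-\omega_j-\omega_l=3jl(j+l)+O(a^2)$ is not zero when $jl(j+l)\neq0$. So $W(-t)B(W(t)\phi)$ has zero long time average. Applying $QW(-t)$ in \eqref{nf} and averaging, we get
\begin{equation}\label{low}
\sup_t\|Qu(t)\|_{H^{s+1}}\geq\tfrac16\|QB(\phi)\|_{H^{s+1}}-Ca^3 .
\end{equation}

\emph{The case $s>-1/2$.} Take $\phi=2a(\cos x+N^{-s}\cos Nx)$, and let $Q$ project onto $\pm(N+1)$. Since $B(\phi)_{N+1}=2a^2N^{-s-1}$, \eqref{low} gives $\sup_t|u_{N+1}(t)|\gtrsim a^2N^{-s-1}$. This excludes $r>s+1$.

\emph{The case $s=-1/2$.} Take $\phi=w'$, where $w$ has only odd harmonics, with $w_k=a/(|k|\sqrt{\log N})$ for $|k|<N$, $w_k=a/N$ for $N\leq|k|\leq4N$, and $w_k=0$ for $|k|>4N$. Then $\|\phi\|_{H^{-1/2}}\les a$. For even $k\in[2N,3N]$ we have $|B(\phi)_k|=(w^2)_k\gtrsim a^2\sqrt{\log N}/N$. If $Q$ projects onto the even modes, the right side of \eqref{low} tends to infinity. This excludes $r\geq1/2$.

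\emph{The case $-1<s<-1/2$.} Here the obstruction is cubic. Let $\rho=aN^{-s-1}$, so that $\rho\to0$ and $N\rho\to\infty$, and let
$$
q^0=2N\rho\big(\cos Nx+\cos(N+1)x\big),\qquad n=N+2 .
$$
Choose a finite gap potential $q(0)$ with $\|q(0)-q^0\|_2\leq\rho^4$, so that $\|q(0)\|_{H^s}\les a$. We use the frequencies of Section~2. All errors below are uniform in $t$.

Apply \eqref{all} with an index $s'$ such that $0<2(s'+1)<s+1$. This gives
\begin{equation}\label{close}
\|q(t)-W(t)q^0\|_{H^{-1}}\les\rho^2N^{2(s'+1)}=o(\rho).
\end{equation}
Hence $\rho_n(q(t))\les\|q(t)\|_{H^{-1}}\les\rho$, the index $n$ is good, and $|B(q(t))_n|\les\rho^2=o(N\rho^3)$. At $t=0$, \eqref{mod} and the bound $|R_n|\les n\rho_n^3$ show that $\gamma_n\les N\rho^3$. Then \eqref{ab} and \eqref{mod} give $|z^-|\les N\rho^2$. So, by \eqref{rem},
$$
b_n^*=q_n+\mathcal T(q)+o(N\rho^3),\qquad\mathcal T(q)=\sum_{j,l\in J}\frac{q_{n-j}\,q_{j-l}\,q_l}{j(j-n)\,l(l-n)}.
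$$
By \eqref{K}, the trilinear form defining $\mathcal T$ has norm $O(N)$ on $H^{-1}$. Using \eqref{close} and \eqref{bZ}, we obtain
$$
Z_n(t)=q_n(t)+\mathcal T(W(t)q^0)+o(N\rho^3).
$$
For large $N$, the only frequencies of $q^0$ which contribute to $\mathcal T$ are $N+1,N+1,-N$, in some order. The ordering with $l=N+1$, $j=1$ has denominator $(N+1)^2$. The other two have denominators of size $N^3$. Thus
$$
\mathcal T(W(t)q^0)=N\rho^3\big(e^{-i(2\omega_{N+1}-\omega_N)t}+o(1)\big).
$$
Since $|q_n(0)|\leq\rho^4$ and $Z_n(t)=e^{-i\omega_nt}Z_n(0)$, it follows that
$$
q_n(t)=N\rho^3\big(e^{-i\omega_{N+2}t}-e^{-i(2\omega_{N+1}-\omega_N)t}+o(1)\big).
$$
By \eqref{p2}, $\omega_{N+2}-2\omega_{N+1}+\omega_N=6N+o(N)\neq0$. Therefore $\sup_t|q_n(t)|\geq N\rho^3=a^3N^{-3s-2}$ for large $N$, while $q_n(0)=o(N\rho^3)$. This excludes $r>3s+2$.
\end{proof}

\section{Near-linear dynamics of short pulses and wave heights}

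The extremal data in Theorem~\ref{t1} have all their energy in one pair of modes. Data with a broad spectrum stay linear for much longer. Consider the pulse simulated in \cite{etz2}, the periodization of $\ell^{-3/2}x\,e^{-x^2/(2\ell^2)}$, where the width $\ell$ is small. Its coefficients satisfy
$$
|\phi_k|=(2\pi)^{-1/2}\ell^{3/2}|k|\,e^{-\ell^2k^2/2}.
$$
So $\|\phi\|_2\leq1$, $|\phi_k|^2\les\ell$, and $\|\phi\|_{H^{-r}}\approx\ell^r$ for $0\leq r\leq1$. By \eqref{freq}, $|\omega_k-k^3|\les\ell/|k|$, and \eqref{l2} gives
$$
\|u(t)-\Ai\phi\|_2\les\ell^{3/2}+|t|\,\ell^2 .
$$
For the same data \eqref{old} gives $\ell+|t|\,\ell^{1/2-\delta}$.

The application to large water waves proposed in \cite{etz2} concerns amplitudes, and these are not controlled by the $L^2$ norm. Theorem~\ref{t3} controls them too. Let $\phi$ be as in Theorem~\ref{t1}. For $s$ slightly larger than $-1/2$ we have $H^{s+1}\subset L^\infty$, so \eqref{all} gives $\|u(t)-W(t)\phi\|_{L^\infty}\leq C_\delta\,\eps^{2-\delta}$ for every $\delta>0$. By \eqref{freq}, $\sum_k|\omega_k-k^3|\,|\phi_k|\les\eps^2$. Hence
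$$
\|u(t)-\Ai\phi\|_{L^\infty}\leq C_\delta\,\eps^{2-\delta}+C|t|\,\eps^2 .
$$
A large wave formed by linear focusing at a time $t=o(\eps^{-2})$ therefore appears in the solution of KdV with the same height, up to an error $o(1)$.

\end{document}
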